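\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\kadv}{k_{\mathrm{adv}}}
\newcommand{\kfree}{k_{\mathrm{free}}}
\newcommand{\Dc}{\mathcal{D}}

\title{The Competition Complexity of Online Auctions with Bundles of Size $q$\\ Is $(q/\eps)^{\Theta(q)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The competition complexity of a prophet inequality is the number of independent copies of each buyer that an online seller needs in order to earn a $1-\eps$ fraction of the offline optimum of the original market. It is $\Theta(\log\log(1/\eps))$ for one item and $O(\log(1/\eps))$ for XOS buyers when the copies arrive in blocks. These results do not cover complementary items, and the question was left open even for matching constraints. We determine it, up to a constant factor in the exponent, for arbitrary valuations on bundles of at most $q$ items. For every $q\ge2$ and all small $\eps$ the answer is $(q/\eps)^{\Theta(q)}$, in adversarial, block, random and free order alike. Furthermore, $q^{\Omega(q)}$ copies are necessary for \emph{any} constant fraction of the optimum, even with single-minded buyers. The factor $\log q$ in the exponent is caused by the spread of the values: if they lie in $[1,\Delta]$, the base $q$ becomes $\min(q,\Delta)$.
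\end{abstract}

\section{Introduction}

A \emph{prophet inequality} compares two sellers who face buyers with independent valuations drawn from known distributions. The online seller must serve or dismiss each buyer on arrival, whereas the prophet sees all valuations first. With a single item, the online seller can secure half of the prophet's expected welfare, and no more~\citep{KS78,SC84}.

A seller who is dissatisfied with this guarantee can try to attract more buyers. \emph{Competition complexity} measures how many are required: the online seller meets $k$ independent copies of each buyer, with the supply unchanged, and is compared with a prophet who meets only one. \citet{BCDEFV24} showed that $k=\Theta(\log\log(1/\eps))$ copies, arriving in blocks, are necessary and sufficient for a $(1-\eps)$-approximation with one item. They also showed that $O(\log(1/\eps))$ copies suffice for XOS combinatorial auctions. They raised the question for richer combinatorial settings, and named matching constraints among the open cases.

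The basic model with \emph{complements} is the one in which each buyer wants a bundle of at most $q$ items. It contains matching in graphs ($q=2$) and in hypergraphs, with edge arrivals. Without extra buyers, the online seller can earn a $1/(q+1)$ fraction of the optimum~\citep{CCFPW22}. It is not clear that any bounded amount of competition closes the remaining gap. Price-based arguments typically compare with a linear relaxation, and here that relaxation has a large integrality gap. Moreover, a good allocation may rely on a precise fit between many buyers, and more arrivals do not tell the seller in advance which fit will occur.

This leads to the question studied here: \emph{is the competition complexity bounded in terms of $q$ and $\eps$ alone, and if so, what is its growth rate?}

\subsection{Main contributions}

We show that the competition complexity is $(q/\eps)^{\Theta(q)}$ for all $q\ge2$ and all $\eps$ below an absolute constant (Corollary~\ref{cor:main}). The upper bound holds for arbitrary valuations, in an unknown adversarial order. The lower bound holds for single-minded buyers with Bernoulli values, even if the seller chooses the order adaptively.

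For the upper bound (Theorem~\ref{thm:upper}), the seller imitates, one arrival at a time, the allocation of a simulated prophet. Imitation fails only at buyers whose type has become highly predictable from the earlier allocations. We construct a near-optimal prophet for which this is rare. The proof combines the skew Bollob\'as inequality with an entropy argument, and has no dependence on the numbers of buyers and items.

Our lower bounds show that this many copies are needed. A simple example requires $2^{\Omega(q)}$ copies, and for values of bounded ratio our algorithm matches that rate. In general, however, $q^{\Omega(q)}$ copies are necessary for every constant approximation factor (Theorem~\ref{thm:tree}). For a fixed factor and values in $[1,\Delta]$, the two bounds meet at $\min(q,\Delta)^{\Theta(q)}$.

We also obtain two finer statements. First, for matching with edge arrivals the competition complexity is polynomial in $1/\eps$, and is $\Omega(\eps^{-1/2})$ even in bipartite graphs and in block order (Theorem~\ref{thm:pair}). The doubly exponential convergence known for one item therefore does not extend to matchings. Second, in adversarial order we identify the leading constant: the exponent is asymptotic to $q\ln q$ when $q\to\infty$ and then $\eps\to0$ (Theorem~\ref{thm:star}).

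All results are information-theoretic. We make no claim about running time or incentives.

\subsection{Related work}

\paragraph{Competition complexity.}
The idea of trading optimality for additional bidders is due to \citet{BK96}. It was brought to optimal stopping by \citet{BCDV22} for identical distributions and by \citet{BCDEFV24} in general. The latter also prove an $\Omega(1/\eps)$ bound for one item in adversarial order, which does not apply in block order. Later work treats correlated rewards~\citep{EG24a}, random order~\citep{EG24b} and minimization~\citep{AB26}.

\paragraph{Prophet inequalities with complements.}
With one copy of each buyer, ratio $O(q)$ is achievable for intersections of $q$ matroids~\citep{KW12} and for bundles of size $q$~\citep{DFKL17,CCFPW22}. The lower bound $\Omega(\sqrt q)$ of \citet{KW12} was improved by \citet{SVW22}, and recently made nearly linear by \citet{FPT26}. From~\citep{KW12} we borrow the device of offering so many groups of rarely active buyers that one group is fully active. Layers of geometrically decreasing values and equal total weight appear in the lower bounds of \citet{RS26} for downward-closed constraints.

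\paragraph{Set pairs and simulated optima.}
The inequality of \citet{Bol65} and its skew form~\citep{Fra82,Kal84} underlie the method of representative sets in parameterized algorithms; see, e.g., \citet{Marx09}. We use it in a similar way, to bound the number of partial solutions that can be optimal. Guiding online decisions by a sampled offline optimum is a standard technique~\citep{EFGT22}. So is charging a logarithmic potential for each commitment, as \citet{Rub16} does for downward-closed constraints. His guarantee deteriorates with the size of the instance, which we must avoid.

\section{Preliminaries}\label{sec:prelim}

An instance has finitely many items, each in unit supply, and $n$ buyers. A \emph{type} is a finite, possibly empty, list of distinct nonempty bundles of at most $q$ items, each with a value in $[1,\Delta]$. Here $\Delta\in[2,\infty]$, and $\Delta=\infty$ means that the values are unrestricted. Buyer $i$ draws its type independently from a known distribution $\Dc_i$ of finite support. None of our bounds depends on the size of the supports. An allocation gives each buyer at most one bundle from its list, with all bundles disjoint. We write $\OPT$ for the expected maximum value of an allocation. A buyer is \emph{single-minded} if its list never has more than one bundle.

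The online algorithm faces $k$ independent copies of every buyer, each of which is a buyer in its own right. When a copy arrives, the algorithm sees its identity and type and irrevocably decides what to give it. We consider four arrival models.
\begin{itemize}
\item \emph{Adversarial:} any order, fixed in advance and not disclosed.
\item \emph{Block:} the original sequence of $n$ buyers, repeated $k$ times.
\item \emph{Random:} a uniformly random order.
\item \emph{Free:} the algorithm adaptively chooses which unseen copy comes next.
\end{itemize}
The \emph{$\alpha$-competition complexity} of a model is the least $k$ such that every instance has an algorithm of expected value at least $\alpha\,\OPT$. We denote it by $\kadv(q,\Delta,\alpha)$ in the first model and by $\kfree(q,\Delta,\alpha)$ in the last. The values for block and random order lie between $\kfree$ and $\kadv$. It therefore suffices to bound $\kadv$ from above and $\kfree$ from below.

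Apart from elementary facts about entropy, we use one external result.

\begin{theorem}[Skew Bollob\'as inequality~\citep{Fra82,Kal84}]\label{thm:skew}
Let $(U_s,V_s)_{s=1}^N$ be pairs of sets with $|U_s|\le u$ and $|V_s|\le v$. Suppose that $U_s\cap V_s=\emptyset$ for all $s$, and that $U_s\cap V_{s'}\ne\emptyset$ whenever $s<s'$. Then $N\le\binom{u+v}{v}$.
\end{theorem}

\section{A Near-Optimal Algorithm for Every Order}\label{sec:upper}

This section presents the algorithm and the structure of its analysis. Proofs are in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
Let $q\ge1$, $\Delta\in[2,\infty]$ and $\eps\in(0,1)$. Set $\delta=\eps/5$ and $\mu=\min(q/\delta,\Delta)$. Then
\[
\kadv(q,\Delta,1-\eps)\le\left\lceil\frac{\ee}{\delta}\left(\frac{40\,\ee\,\mu\log_2\mu}{\delta^3}\right)^{q}\right\rceil .
\]
\end{theorem}

\subsection{The reference allocation}

A \emph{bid} is a triple $b=(i,\theta,S)$, where $\theta$ is in the support of $\Dc_i$ and $S$ is in the list $\theta$. We write $S_b$ for its bundle, $w_b$ for its value, $d_b=\Dc_i(\theta)$, and $\ell_b=\lfloor\log_2w_b\rfloor$ for its \emph{level}. A \emph{profile} $x$ assigns to each buyer either a type or the symbol ``absent''. The bid $(i,\theta,S)$ is \emph{available} at $x$ if $x_i=\theta$.

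In an exact optimum, a valuable bid may influence a huge number of cheap ones, and these could disclose it. We limit this effect by first ignoring conflicts between very different values. Let $h=\lceil\log_2\mu\rceil$, and call two bids \emph{close} if their levels differ by at most $h$. A set of bids is \emph{admissible} if its buyers are distinct and any two close bids in it have disjoint bundles.

Let $F^*(x)$ be the admissible set of available bids of maximum value. To break ties, fix a perturbation $\tilde w$ of the values, small enough to preserve strict inequalities between subset sums, under which all subset sums are distinct. Thus $F^*(x)$ is the \emph{unique} maximizer of the additive function $\tilde w$. We say that $b'$ \emph{shadows} $b$ if $S_b\cap S_{b'}\ne\emptyset$ and $\ell_{b'}>\ell_b+h$. For a set $A$ of bids, $A^\circ$ denotes the bids of $A$ that no bid of $A$ shadows.

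The reference allocation is generated as follows, with all choices independent.
\begin{enumerate}
\item Draw a profile $X$ in which buyer $i$ is absent with probability $\delta$, and otherwise has a type drawn from $\Dc_i$. Let $F^*=F^*(X)$.
\item Flip a coin for each buyer. Its bid in $(F^*)^\circ$, if any, is \emph{kept} with probability $1-\delta$ and \emph{dropped} otherwise. Let $F$ be the set of kept bids.
\item For each buyer, choose one of its $k$ copies uniformly at random. Its kept or dropped bid is \emph{placed} at that copy.
\end{enumerate}

\begin{lemma}\label{lem:value}
If $A$ is admissible, the bundles of $A^\circ$ are disjoint. In particular, $F$ is an allocation. Moreover, $W:=\E\,w(F^*)$ satisfies $W\ge(1-\delta)\OPT$ and $\E\,w(F)\ge(1-3\delta)W$.
\end{lemma}

\subsection{The algorithm}

Number the copies $t=1,\dots,nk$ in order of arrival. Let $Z_t$ be the kept bid placed at copy $t$, or $\bot$ if there is none. If $t$ is a copy of buyer $i$, define
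\[
\pi_t(b)=\P(Z_t=b\mid Z_{<t}),\qquad
\pi_t(\theta,j)=\sum_{b=(i,\theta,S):\ \ell_b\ge j}\pi_t(b).
\]
These are functions of $Z_{<t}$ and of the identities of the first $t$ copies, so they do not depend on the future order. Type $\theta$ is \emph{$j$-heavy} at $t$ if $\pi_t(\theta,j)>\Dc_i(\theta)$. A bid $b=(i,\theta,S)$ is \emph{hard} at $t$ if $\theta$ is $\ell_b$-heavy at $t$, and \emph{easy} otherwise.

The algorithm generates a sequence with the law of $Z$. When copy $t$ arrives with type $\theta$, it proceeds as follows.
\begin{itemize}
\item It selects at most one easy bid of type $\theta$, choosing $b$ with probability $\pi_t(b)/d_b$.
\item If $b$ is selected, it allocates $S_b$ and records $Z_t=b$.
\item Otherwise it allocates nothing. It draws $Z_t$ from $\pi_t$, conditioned on the outcome being $\bot$ or a hard bid.
\end{itemize}

\begin{lemma}\label{lem:sim}
The algorithm is well defined and feasible. Its expected value is $\E\,w(F)$ minus the expected value of the kept bids that are hard where they are placed.
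\end{lemma}

\subsection{Hard bids are rare}

A priori, a given copy carries a bid of type $\theta$ with probability at most $\Dc_i(\theta)/k$. A bid is hard only if the past has raised this probability by a factor of $k$. We show that the past does not contain enough information to do this often.

Fix a level $j\ge0$, and let $a(A)$ be the number of bids of level at least $j-h$ in $A$. Let $G$ be a set of bids of level at least $j$ whose buyers are distinct and absent in $x$. We write $x\oplus G$ for the profile in which these buyers receive the types named in their bids. The pair $(A,G)$ is \emph{realized} at $x$ if $G$ is such a set, $A\cap G=\emptyset$, and $F^*(x\oplus G)=A\cup G$. The next lemma says that inserting $g$ buyers can make the rest of the optimum react in only a few ways.

\begin{lemma}\label{lem:count}
Fix a profile $x$ and integers $a,g\ge0$. The number of sets $A$ with $a(A)=a$ such that $(A,G)$ is realized at $x$ for some $G$ of size $g$ is at most
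\[
\beta(a,g):=\binom{q(2h+1)a+qg}{qg}.
\]
\end{lemma}

We apply this to the dropped bids. They never appear in $Z$, yet the past predicts them as well as it predicts the kept bids. Let $G_j$ be the set of dropped bids of level at least $j$ whose type is $j$-heavy at the copy where they are placed. Put $\gamma_j=\E|G_j|$ and $\nu_j=\E\,a(F^*)$.

\begin{lemma}\label{lem:entropy}
For every arrival order and every $j\ge0$,
\[
\gamma_j\le\kappa\,\nu_j,\qquad\text{where}\quad\kappa=\frac{\ee(2h+1)}{\delta}\left(\frac{\ee}{\delta k}\right)^{1/q}.
\]
\end{lemma}

The fraction of hard bids thus decays like $k^{-1/q}$. Summing over levels costs a factor $O(2^h)=O(\mu)$, and yields Theorem~\ref{thm:upper}.

\section{Lower Bounds}\label{sec:lower}

We begin with the intuition. Take two seats, each of which can be given to one buyer. For each $s\in\{0,1\}^{q-1}$, one buyer wants the first seat and the items $(x,s_x)_{x\in[q-1]}$. Another wants the second seat and the items $(x,1-s_x)_{x\in[q-1]}$. Two buyers can be served together only if they have the same $s$. If each is active with probability of order $2^{-q/2}$, the prophet is likely to find an active pair. An online algorithm must commit to $s$ first, so it needs about $2^{q/2}$ copies to fill the second seat.

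Each item carries one bit in this example. To do better, we use an asymmetric test on a \emph{row} of $m$ items. A valuable buyer takes one item of the row, and so encodes $\log_2m$ bits. A cheap buyer checks this symbol by asking for the other $m-1$ items. Proofs are in Appendix~\ref{app:lower}.

\subsection{Constant approximation factors}

\begin{theorem}\label{thm:tree}
Let $\alpha\in(0,1)$ and $D=\lceil7/\alpha\rceil$. If $\min(q,\Delta)\ge2^{8D^2}$, then
\[
\kfree(q,\Delta,\alpha)>\min(q,\Delta)^{\,q/(128D^4)}.
\]
This holds for single-minded buyers with fixed bundles and Bernoulli values.
\end{theorem}

The instance is a tree with $D$ layers of equal total value and $D$ seats at each node. The prophet fills the seats of a node with buyers who share a label of order $q\log\min(q,\Delta)$ bits. The descendants of the node check different parts of an error-correcting encoding of that label. An online algorithm is unlikely to find two buyers with the same label. It must therefore leave most seats of the node empty, or mix labels and lose most of the subtree.

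\subsection{Dependence on the accuracy}

\begin{theorem}\label{thm:pair}
Let $q\ge2$ and $0<\eps\le1/(10q)$. Then
\[
\kfree(q,\infty,1-\eps)>\frac{(10q\eps)^{-(q-1)/2}}{4\sqrt{\ln(4q+4)}}.
\]
For $q=2$, the instance is a bipartite graph with independent edge values.
\end{theorem}

\subsection{The leading constant in adversarial order}

\begin{theorem}\label{thm:star}
Let $q\ge4$ and $0<\eps\le1/4$. Then $\kadv(q,\infty,1-\eps)>q^{(1-3\eps)(q-1)-1}$.
\end{theorem}

Together with Theorem~\ref{thm:upper}, these bounds give our main result.

\begin{corollary}\label{cor:main}
Let $k$ denote the competition complexity in any of the four arrival models.
\begin{enumerate}
\item There is $\eps_0>0$ such that $\ln k(q,\infty,1-\eps)=\Theta(q\ln(q/\eps))$ for all $q\ge2$ and $\eps\le\eps_0$, with absolute implied constants.
\item For each fixed $\alpha\in(0,1)$, we have $\ln k(q,\Delta,\alpha)=\Theta_\alpha(q\ln\min(q,\Delta))$ once $\min(q,\Delta)$ is large enough.
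\item For each fixed $\eps\in(0,1/4]$, as $q\to\infty$,
\[
1-3\eps-o(1)\le\frac{\ln\kadv(q,\infty,1-\eps)}{q\ln q}\le1+o(1).
\]
\end{enumerate}
\end{corollary}

\section{Conclusion}

We determined, up to a constant factor in the exponent, how much competition compensates an online seller for the lack of foresight when buyers want at most $q$ items. At this level of precision the arrival order is irrelevant, while the spread of the values matters. Several questions remain. We do not know the leading constant in free order, or the exact power of $1/\eps$ for matchings. Our $q^{\Omega(q)}$ instances are not $q$-partite, so intersections of $q$ partition matroids might need only $2^{O(q)}$ copies for fixed $\eps$. Finally, it would be interesting to attain these guarantees with posted prices.

\appendix
\part*{Appendices}

\section{Organisation and Notation}

Appendix~\ref{app:upper} proves the upper bound. Appendix~\ref{app:lower} proves the three lower bounds and Corollary~\ref{cor:main}. The two are independent, apart from the corollary.

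We write $[m]=\{1,\dots,m\}$ and $w(A)=\sum_{b\in A}w_b$. Entropy $H$ is in nats, and $0\ln(c/0)=0$. We use Gibbs' inequality in the following form: if $Q\ge0$ has total mass at most $1$, then $\E\ln Q(Y)\le-H(Y)$ for every random variable $Y$ of finite support.

\section{Proofs of Section~\ref{sec:upper}}\label{app:upper}

\subsection{The reference allocation and the algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
Two bids of an admissible set that share an item are not close, so one shadows the other. This proves the first claim.

Take an optimal allocation for a full profile, and delete the buyers who are absent in $X$. What remains is admissible and has expected value $(1-\delta)\OPT$. Hence $W\ge(1-\delta)\OPT$.

If $\mu=\Delta$, all bids are close and none is shadowed. Otherwise $2^h\ge q/\delta$. Fix $b\in F^*$ and an item of $S_b$. The bids of $F^*$ that contain this item and are shadowed by $b$ have distinct levels, all at most $\ell_b-h-1$. Their total value is therefore at most $2^{\ell_b-h+1}\le2\delta w_b/q$. Summing over items and over $b$ shows that the shadowed bids have value at most $2\delta\,w(F^*)$. Thus $\E\,w(F)\ge(1-\delta)(1-2\delta)W\ge(1-3\delta)W$.
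\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Let $j$ be the lowest level of an easy bid of type $\theta$ at $t$, if there is one. The easy bids of this type have total $\pi_t$-mass at most $\pi_t(\theta,j)\le\Dc_i(\theta)$. So the selection probabilities sum to at most $1$.

The type of copy $t$ is independent of the past. Given the past, each easy bid $b$ is therefore selected with probability $d_b\cdot\pi_t(b)/d_b=\pi_t(b)$. The remaining probability is distributed over $\bot$ and the hard bids according to $\pi_t$. By induction, the recorded sequence has the law of $Z$. Its bids have disjoint bundles by Lemma~\ref{lem:value}, and the algorithm serves exactly the easy ones.
\end{proof}

\subsection{Counting the reactions of the optimum}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
List the sets in question as $A_1,\dots,A_N$, in nonincreasing order of $\tilde w$. For each $s$, choose $G^s$ of size $g$ such that $(A_s,G^s)$ is realized at $x$. The buyers of $A_s$ differ from those of $G^s$, so every bid of $A_s$ is available at $x$. Define
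\begin{align*}
U_s&=\{(y,l): l\ge j,\ \text{some } b\in A_s \text{ has } y\in S_b \text{ and } |l-\ell_b|\le h\},\\
V_s&=\{(y,\ell_b): b\in G^s,\ y\in S_b\}.
\end{align*}
Only bids of level at least $j-h$ contribute to $U_s$. Hence $|U_s|\le q(2h+1)a$ and $|V_s|\le qg$. Furthermore, $U_s$ meets $V_{s'}$ exactly when some bid of $A_s$ and some bid of $G^{s'}$ are close and share an item. Since $A_s\cup G^s$ is admissible, $U_s\cap V_s=\emptyset$.

Suppose that $s<s'$ and $U_s\cap V_{s'}=\emptyset$. The buyers of $A_s$ are present in $x$, while those of $G^{s'}$ are absent. So $A_s\cup G^{s'}$ is admissible and available at $x\oplus G^{s'}$. It differs from $A_{s'}\cup G^{s'}=F^*(x\oplus G^{s'})$ and has at least the same $\tilde w$-value. This contradicts the uniqueness of the maximizer. Theorem~\ref{thm:skew} now gives $N\le\beta(a,g)$.
\end{proof}

\subsection{The entropy argument}

We first compare dropped and kept bids. For every bid $b$ and copy $t$,
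\begin{equation}\label{eq:drop}
\P(b\text{ is dropped and placed at }t\mid Z_{<t})=\frac{\delta}{1-\delta}\,\pi_t(b).
\end{equation}
Indeed, suppose that $b\in(F^*)^\circ$ and that $t$ is the chosen copy of its buyer. All other copies of this buyer then record $\bot$, so $Z_{<t}$ does not depend on its coin.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Write $G=G_j$, $\gamma=\gamma_j$ and $\nu=\nu_j$, and assume that $\gamma>0$. Let $A=F^*\setminus G$, $g=|G|$ and $a=a(A)$, so that $\E[a+g]=\nu$. Let $Y_t$ be the \emph{type} of the bid of $G$ placed at $t$, or $\bot$ if there is none. We bound $H(Y\mid Z)$ from both sides.

\paragraph{Step 1: upper bound.}
Let $t$ be a copy of buyer $i$, and put $P_\theta=\P(Y_t=\theta\mid Z_{<t})$. If $\theta$ is not $j$-heavy at $t$, then $P_\theta=0$. Otherwise, by~\eqref{eq:drop},
\[
P_\theta=\frac{\delta}{1-\delta}\,\pi_t(\theta,j)\ge\delta\,\Dc_i(\theta).
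\]
With $P=\sum_\theta P_\theta$, the outcome $\bot$ contributes $-(1-P)\ln(1-P)\le P$ to the conditional entropy. Therefore
\begin{equation}\label{eq:Hup}
H(Y\mid Z)\le\sum_tH(Y_t\mid Z_{<t})\le\E\sum_{b\in G}\ln\frac{\ee}{\delta d_b}.
\end{equation}

\paragraph{Step 2: $(A,Y)$ determines $G$.}
Consider two outcomes with the same $(A,Y)$, with profiles $x,x'$ and sets $G,G'$. These sets involve the same buyers with the same types. So $A\cup G'$ is available at $x$, and $A\cup G$ is available at $x'$. Both sets are admissible, and each is the unique maximizer at its own profile. Hence $G=G'$.

\paragraph{Step 3: the probability of an outcome.}
We construct a function $Q\ge0$ of total mass at most $1$ such that every possible value $(A,z,y)$ of $(A,Z,Y)$ satisfies
\begin{equation}\label{eq:point}
\P(A,z,y)\le Q(A,z)\,\beta(a,g)\,\omega(a,g)\prod_{b\in G}\frac{d_b}{k\delta^q}.
\end{equation}
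Here $G$ is the set determined in Step~2, and $\omega(a,g)=(a+1)(a+2)(g+1)(g+2)$. Let $K$ be the set of bids that appear in $z$. The outcome $(A,z,y)$ requires three events: $F^*=A\cup G$; the kept set is $K$; and the bids of $K\cup G$ are placed at prescribed copies. We bound their probabilities in turn.

\emph{The optimum.} For an admissible set $A'$ and $g'\ge0$, let $m_{g'}(A')$ be the probability that $(A',G')$ is realized at $X$ for some $G'$ of size $g'$. Define
\[
Q_1(A')=\sum_{g'\ge0}\frac{m_{g'}(A')}{\beta(a(A'),g')\,\omega(a(A'),g')}.
\]
Lemma~\ref{lem:count} and the identity $\sum_{a',g'\ge0}1/\omega(a',g')=1$ show that $Q_1$ has total mass at most $1$.

Take a profile $x'$ with $F^*(x')=A\cup G$, and let $x$ be obtained from it by making the buyers of $G$ absent. The map $x'\mapsto x$ is injective, and $(A,G)$ is realized at $x$. Also $\P(X=x')=\P(X=x)\prod_{b\in G}\big((1-\delta)d_b/\delta\big)$. Consequently,
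\begin{equation}\label{eq:opt}
\P(F^*=A\cup G)\le m_g(A)\prod_{b\in G}\frac{d_b}{\delta}\le Q_1(A)\,\beta(a,g)\,\omega(a,g)\prod_{b\in G}\frac{d_b}{\delta}.
\end{equation}

\emph{The kept set.} Let $B$ be the set of bids of $A^\circ$ that are shadowed by a bid of $G$. The bundles of $A^\circ$ are disjoint, so $|B|\le qg$. The bids of $G$ are dropped, and in particular unshadowed. Thus $(A\cup G)^\circ=(A^\circ\setminus B)\cup G$ and $K\subseteq A^\circ\setminus B$. Given $F^*=A\cup G$, the kept set equals $K$ with probability
\begin{equation}\label{eq:kept}
(1-\delta)^{|K|}\delta^{|A^\circ|-|B|+g-|K|}\le\delta^{g-qg}\,Q_2(K\mid A).
\end{equation}
Here $Q_2(K\mid A)=(1-\delta)^{|K|}\delta^{|A^\circ|-|K|}$ is a probability distribution on the subsets $K$ of $A^\circ$.

\emph{The placement.} The prescribed copies are chosen with probability $k^{-|K|-g}$.

Set $Q(A,z)=Q_1(A)\,Q_2(K\mid A)\,k^{-|K|}$. A given set $K$ has $k^{|K|}$ placements $z$, so $Q$ has total mass at most $1$. Multiplying \eqref{eq:opt}, \eqref{eq:kept} and $k^{-|K|-g}$ gives~\eqref{eq:point}.

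\paragraph{Step 4: lower bound.}
Take logarithms and expectations in~\eqref{eq:point}, and apply Gibbs' inequality to $Q$. This gives
\[
H(Y\mid Z)\ge H(A,Z,Y)-H(A,Z)\ge\E\sum_{b\in G}\ln\frac{k\delta^q}{d_b}-\E\ln\beta(a,g)-\E\ln\omega(a,g).
\]
We have $\ln\beta(a,g)\le qg\ln\big(\ee(2h+1)(a+g)/g\big)$, and the function $(u,v)\mapsto u\ln(v/u)$ is concave. Jensen's inequality therefore yields
\[
\E\ln\beta(a,g)\le q\gamma\ln\frac{\ee(2h+1)\nu}{\gamma},\qquad\E\ln\omega(a,g)\le4\ln(2+\nu).
\]
When we compare with~\eqref{eq:Hup}, the terms $\ln d_b$ cancel and we obtain
\begin{equation}\label{eq:finite}
\gamma\ln\frac{k\delta^{q+1}}{\ee}\le q\gamma\ln\frac{\ee(2h+1)\nu}{\gamma}+4\ln(2+\nu).
\end{equation}

\paragraph{Step 5: removing the additive term.}
Form the disjoint union of $T$ replicas of the instance, each with its own buyers and items. Use the same $\tilde w$ in every replica, keep $h,\delta,k,j$, and concatenate the arrival orders. At each profile the maximizer of $\tilde w$ is still unique, being the union of the maximizers in the replicas. This is the only property of the tie-breaking used in Lemma~\ref{lem:count} and in Steps~1--4, so \eqref{eq:finite} holds for the union.

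The replicas are independent, so each $\pi_t$ is the same as in its own replica. Thus $\gamma$ and $\nu$ become $T\gamma$ and $T\nu$. Dividing by $T$ and letting $T\to\infty$ removes the last term of~\eqref{eq:finite}. What remains is
\[
\delta\,(\delta k/\ee)^{1/q}\le\ee(2h+1)\,\nu/\gamma,
\]
which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Fix any arrival order, and let $k$ be the stated bound. A hard bid of level $j$ has a $j$-heavy type. By~\eqref{eq:drop}, the expected number of hard kept bids of level $j$ is thus at most $\frac{1-\delta}{\delta}\gamma_j$. Each has value less than $2^{j+1}$. By Lemma~\ref{lem:entropy}, the expected value of all hard kept bids is at most
\[
\frac{\kappa}{\delta}\sum_{j\ge0}2^{j+1}\nu_j
=\frac{\kappa}{\delta}\,\E\sum_{b\in F^*}\sum_{j=0}^{\ell_b+h}2^{j+1}
\le\frac{\kappa}{\delta}\,2^{h+2}\,W\le\frac{8\mu\kappa}{\delta}\,W.
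\]
Since $\mu\ge2$, we have $2h+1\le5\log_2\mu$. The choice of $k$ then gives $\kappa\le\delta^2/(8\mu)$, so the loss is at most $\delta W$. By Lemmas~\ref{lem:value} and~\ref{lem:sim}, the algorithm earns at least $(1-4\delta)W\ge(1-5\delta)\OPT=(1-\eps)\OPT$ in expectation.
\end{proof}

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

A buyer who is \emph{active with probability $p$} has its stated bundle and value with probability $p$, and the empty list otherwise. In free order, the types of the unseen copies are independent of everything the algorithm has observed.

\subsection{Proof of Theorem~\ref{thm:tree}}

\paragraph{Parameters.}
Let $M=\min(q,\Delta)$ and $m=\lfloor M^{1/(2D)}\rfloor$. Then $D\ge8$, $m\ge2^{4D}$, $m\ge M^{1/(4D)}$ and $m^D\le\sqrt M$. Let $\rho$ be the largest multiple of $8D^2m^{D-1}$ with $1+D\rho\le q$. Since $1+8D^3\sqrt q\le q/2$, we have $\rho\ge q/(2D)$. Set
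\[
N=m^{\rho/(4D)},\qquad p=N^{-1/D}=m^{-\rho/(4D^2)}.
\]
For $1\le j\le D-1$, let $n_j=Dm^j$ and $\rho_j=\rho/n_j$.

\begin{lemma}\label{lem:code}
For each $j$ there is a map $c_j:[N]\to([m]^{\rho_j})^{n_j}$ such that any two distinct labels in $[N]$ have images that agree in fewer than $m^j$ of the $n_j$ blocks.
\end{lemma}

\begin{proof}
We use the Gilbert--Varshamov argument, and choose $c_j$ uniformly at random. A fixed pair agrees in at least $m^j$ blocks with probability at most $2^{n_j}m^{-\rho_jm^j}\le2^\rho m^{-\rho/D}$. Since $m\ge2^{4D}$, this is at most $N^{-3}$. There are fewer than $N^2$ pairs.
\end{proof}

\paragraph{The instance.}
Take a complete $m$-ary tree whose nodes $v$ have depths $|v|\in\{0,\dots,D-1\}$. Each node has $D$ \emph{seats} $(v,a)$, for $a\in[D]$. For $1\le j\le D-1-|v|$, there are $n_j$ seats at the descendants of $v$ lying $j$ levels below it. For each such seat $\sigma$, the node $v$ \emph{owns} a separate block of $\rho_j$ \emph{rows}, which $\sigma$ \emph{checks}. Thus each row has one owner and one checker. A node owns at most $(D-1)\rho$ rows, and a seat checks at most
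\[
\sum_{j\ge1}\frac{\rho}{Dm^j}=\frac{\rho}{D(m-1)}
\]
rows. Through the maps $c_j$, a label $s\in[N]$ at $v$ assigns a symbol $s(x)\in[m]$ to every row $x$ that $v$ owns.

The items are the seats, together with the triples $(x,a,y)$ for every row $x$, every $a\in[D]$ and every $y\in[m]$. There is a buyer $(\sigma,s,f)$ for every seat $\sigma=(v,a)$, every label $s\in[N]$, and every map $f$ from the rows checked by $\sigma$ to $[m]$. Its bundle is
\[
\{\sigma\}\ \cup\ \{(x,a,s(x)): v\text{ owns }x\}\ \cup\ \{(x,a',y):\sigma\text{ checks }x,\ a'\in[D],\ y\ne f(x)\}.
\]
This bundle has at most $1+(D-1)\rho+\rho\le q$ items. The buyer is active with probability $p$, and its value is $m^{D-1-|v|}\in[1,\Delta]$. From now on we divide all values by $Dm^{D-1}$. A seat at $v$ is then worth $m^{-|v|}/D$, and the seats at each depth are worth $1$ in total.

\begin{lemma}\label{lem:prophet}
$\OPT\ge(1-1/\ee)D$.
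\end{lemma}

\begin{proof}
Assign labels to the nodes from the root downwards. On reaching $v$, let $f_\sigma$ be, for each seat $\sigma$ of $v$, the map that agrees with the labels of the ancestors on the rows $\sigma$ checks. Look for a label $s$ such that all $D$ buyers $(\sigma,s,f_\sigma)$ are active. If there is one, assign it to $v$ and serve these buyers. Otherwise assign an arbitrary label and serve nobody at $v$.

The buyers at $v$ are independent of the earlier choices, so the search succeeds with probability $1-(1-1/N)^N\ge1-1/\ee$. An item $(x,a,y)$ can be requested only by seat $a$ of the owner of $x$ and by the checker of $x$. The former uses it only if $y$ is the symbol that the owner's label assigns to $x$, and the latter only if it is not. Hence the served bundles are disjoint.
\end{proof}

\begin{lemma}\label{lem:online}
If $k\le m^{\rho/(8D^2)}/D^2$, every free-order algorithm has expected value at most $4$.
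\end{lemma}

\begin{proof}
At most one buyer is served at each seat. Call a node \emph{lucky} if at least two buyers are served there and they all have the same label. Call it \emph{mixed} if two buyers with different labels are served there. At any other node, at most one buyer is served.

\emph{Nodes with at most one buyer.} These contribute at most $1/D$ per depth, and so at most $1$ in total.

\emph{Lucky nodes.} Condition on the history up to the first time a buyer is served at $v$, and let $s$ be its label. For $v$ to become lucky, some unseen copy at $v$ with label $s$ must be active. There are at most $kD\,m^{\rho/(D(m-1))}$ such copies. Since $m-1\ge8D$, the probability is at most
\[
kD\,m^{\rho/(8D^2)}\,p=kD\,m^{-\rho/(8D^2)}\le1/D.
\]
Lucky nodes therefore contribute at most $1$ in expectation.

\emph{Mixed nodes.} Suppose that buyers with labels $s\ne s'$ are served at $v$. Let $(\sigma,s'',f)$ be served $j$ levels below $v$, and let $x$ be a row owned by $v$ and checked by $\sigma$. Disjointness forces $f(x)=s(x)$ and $f(x)=s'(x)$. So $c_j(s)$ and $c_j(s')$ agree on the block of $\sigma$. By Lemma~\ref{lem:code}, fewer than $m^j$ seats are filled $j$ levels below $v$, and together they are worth at most $m^{-|v|}/D$. Including $v$ itself, the subtree of $v$ yields at most $2m^{-|v|}$.

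The mixed nodes without a mixed proper ancestor have disjoint subtrees, which contain all mixed nodes. Each such $v$ has a fraction $m^{-|v|}$ of the leaves in its subtree, so these fractions sum to at most $1$. The subtrees therefore yield at most $2$. Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By Lemma~\ref{lem:prophet}, $\alpha\,\OPT\ge7(1-1/\ee)>4$. By Lemma~\ref{lem:online},
\[
\ln\kfree(q,\Delta,\alpha)>\frac{\rho\ln m}{8D^2}-2\ln D\ge\frac{q\ln M}{64D^4}-2\ln D\ge\frac{q\ln M}{128D^4}.
\]
The last inequality uses $q\ge M\ge2^{8D^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pair}}

\begin{proof}
Let $m=\lfloor1/(5q\eps)\rfloor$, so that $m\ge2$ and $m\ge1/(10q\eps)$. Put $N=m^{q-1}$, $L=\ln(4q+4)$ and $p=\sqrt{L/N}$. It suffices to show that any $k\ge1$ with $kp\le1/4$ is too small. In particular, we may assume that $p\le1/4$.

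The items are two seats $\sigma_1,\sigma_2$ and the triples $(a,x,y)\in[2]\times[q-1]\times[m]$. There are two kinds of buyers.
\begin{itemize}
\item For each $(x,y)$, a small buyer always wants $\{(1,x,y),(2,x,y)\}$, with value $1$.
\item For each $a\in[2]$ and $s\in[m]^{q-1}$, a large buyer $(a,s)$ wants $\{\sigma_a\}\cup\{(a,x,s_x):x\in[q-1]\}$, with value $q$. It is active with probability $p$.
\end{itemize}
For $q=2$ the bundles are edges of a bipartite graph. One side consists of $\sigma_2$ and the items $(1,1,y)$, and the other of $\sigma_1$ and the items $(2,1,y)$.

Let $V=2q+(q-1)(m-1)$, and note that $V\le2qm$. Two large buyers with the same $s$ block $q-1$ small buyers, and allow a total value of $V$. Two with different $s$ block at least $q$ small buyers, and allow at most $V-1$. One large buyer allows $V-q$, and none allows $V-q-1$.

Some $s$ has both of its large buyers active, except with probability $(1-p^2)^N\le\ee^{-L}$. Hence
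\[
V\ge\OPT\ge V-(q+1)\ee^{-L}=V-1/4.
\]
Once an online algorithm serves its first large buyer $(a,s)$, it can exceed $V-1$ only if an unseen copy of $(3-a,s)$ is active. This has probability at most $kp\le1/4$. Its expected value is therefore at most
\[
V-\tfrac34\le\OPT-\tfrac12\le\Big(1-\frac1{4qm}\Big)\OPT<(1-\eps)\OPT.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}

\begin{proof}
The items are a seat $\sigma$ and the pairs $(x,y)\in[q-1]\times[q]$. For each $(x,y)$, a small buyer always wants $\{(x,y'):y'\ne y\}$, with value $1$. Two small buyers with the same row $x$ conflict. One large buyer wants $\{\sigma\}\cup\{(x,s_x):x\in[q-1]\}$, with value $q-1$, where $s$ is uniform in $[q]^{q-1}$. The prophet serves the large buyer and all the small buyers $(x,s_x)$, so $\OPT=2(q-1)$.

Let all copies of the small buyers arrive first, and suppose that $k\le q^{(1-3\eps)(q-1)-1}$. If the algorithm serves $r$ small buyers, each copy of the large buyer fits with probability $q^{-r}$. At most one such copy can be served. The conditional expected value is thus at most $r+(q-1)\min(1,kq^{-r})$.

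If $r\le(1-3\eps)(q-1)$, this is at most $(2-3\eps)(q-1)$. Otherwise $kq^{-r}\le1/q$, and it is at most $q<\frac32(q-1)$. Both bounds are smaller than $(1-\eps)\OPT$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

\begin{proof}
All upper bounds follow from Theorem~\ref{thm:upper}, since $\mu\le5\min(q/\eps,\Delta)$. The lower bounds in parts~2 and~3 are Theorems~\ref{thm:tree} and~\ref{thm:star}.

For the lower bound in part~1, let $q_0=2^{8\cdot14^2}$ and $\eps_0=10^{-6}q_0^{-2}$.

\paragraph{Case 1: $\eps\le10^{-6}q^{-2}$.}
Here $1/(10q\eps)\ge100\,\eps^{-1/2}$, and $4\sqrt{\ln(4q+4)}\le10^{q-1}$ for all $q\ge2$. Theorem~\ref{thm:pair} gives $k>\eps^{-(q-1)/4}\ge\eps^{-q/8}$. Since $q/\eps\le\eps^{-3/2}$, we obtain $\ln k\ge\frac{q}{12}\ln(q/\eps)$.

\paragraph{Case 2: $10^{-6}q^{-2}<\eps\le\eps_0$.}
Here $q>q_0$ and $q/\eps\le q^4$. Theorem~\ref{thm:tree} with $\alpha=1/2\le1-\eps$ gives $\ln k=\Omega(q\ln q)=\Omega(q\ln(q/\eps))$.
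\end{proof}

\end{document}
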